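\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\Span{\mathop{\rm span}\nolimits}
\def\bbZ{\mathbb{Z}}
\def\bbG{\mathbb{G}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title{Grassmannian Q-nets and the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document} \maketitle

\begin{abstract}
Adler, Bobenko and Suris showed that Q-nets in the Grassmannian
$\bbG^d_r$ obey a multidimensionally consistent 3D system, and that
their rotation coefficients solve the noncommutative discrete Darboux
system. We deduce both results from the resolvent identity for one block
matrix made of the initial data. The proof writes down the whole
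elementary cube at once, and it is the same in every lattice dimension.
\end{abstract}

\section{Introduction}\label{s:intro}

A Q-net is a map $\bbZ^N\to\bbP^d$ whose elementary quadrilaterals are
planar. Seven vertices of an elementary 3-cube of such a net determine
the eighth one, and this rule leads to no contradiction on cubes of
higher dimension. The latter property, found by A.~Doliwa and P.~Santini
\cite{DS97}, is known as multidimensional consistency and serves as the
definition of integrability in discrete differential geometry \cite{BS}.
V.~Adler, A.~Bobenko and Yu.~Suris \cite{ABS} extended it to nets whose
vertices carry $r$-planes instead of points, and related these nets to
the matrix discrete Darboux system of L.~Bogdanov and B.~Konopelchenko
\cite{BK}.

Consistency of Q-nets and of their equations has been proved in several
ways:
\begin{itemize}
\item by identifying each candidate for the last vertex with the
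intersection of the spans of the adjacent facets, and counting
dimensions. This is done in \cite{DS97} for points in a space of
dimension $d\ge N$, and in \cite{D08} over division rings. In \cite{ABS}
it is done for $N=4$ and $d\ge5r+4$, and larger $N$ are referred to the
principle that 4D consistency implies consistency in all dimensions;
\item by embedding the net into another system whose consistency is
established first, such as Desargues maps \cite{D10}, TCD maps \cite{A},
or the scalar $M$-system of A.~Bobenko and W.~Schief \cite{BSch};
\item by a direct computation with the discrete Darboux equations, see
for instance \cite{N}.
\end{itemize}

In this note no two candidates for a vertex are ever compared. We put the
initial data into a block matrix $M$ and attach to the vertex $S$ of the
cube the matrix $M_S=M(I-P_SM)^{-1}$, where $P_S$ carries the coordinates
of that vertex on its diagonal. Planarity of the faces is then one block
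of the identity
\[
 M_T-M_S=M_T(P_T-P_S)M_S ,
\]
and the Darboux system is another. No passage from $N=4$ to larger $N$ is
needed, and the ambient space does not have to grow with $N$. All
assumptions of general position are checked on a parallelepiped.

The ingredients are not new. The resolvent identity is classical, and
rational Q-nets were obtained in \cite{MDS} by vectorial Darboux
transformations. The closest earlier results are the description of the
$M$-system by minors of one matrix \cite{BSch}, and the formula for a
simultaneous shift of rotation coefficients in several directions, found
in \cite{DS00} and, in the noncommutative case, in
\cite[Section~2.3]{DLW}. That formula has the same form as our
\eqref{res}. In \cite{DLW} it is derived by induction for a given
solution of the Darboux system. Our observation is that it can be used in
the opposite direction, to construct the general elementary cube, and
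that this makes a separate proof of consistency unnecessary. None of the
cited results is used below.

Theorems \ref{th:3D}, \ref{th:ND} and \ref{th:Darboux} are the three
theorems of \cite{ABS}, with the same numbers. All of them rest on Lemmas
\ref{l:res} and \ref{l:cube}.

\section{Multidimensional consistency: the explicit cube}\label{s:cube}

Let $\bbG^d_r$ be the set of $r$-planes in the real projective space
$\bbP^d$. Dimensions of planes are projective, and $I$ denotes a unit
matrix of the appropriate size.

\begin{definition}{\bf (Grassmannian Q-net \cite{ABS})}
Let $d>3r+2$. A map from $\bbZ^N$, or from the cube $\{0,1\}^N$, to
$\bbG^d_r$ is a Q-net if the four $r$-planes of each elementary square
span a plane of dimension at most $3r+2$.
\end{definition}

We label the vertices of the cube by subsets $S\subset\{1,\dots,N\}$,
write $Sij$ for $S\cup\{i,j\}$, and omit the empty subscript. Different
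letters $i,j,k$ in one subscript stand for different indices outside $S$.
{\em Initial data} are $r$-planes $X$, $X_i$, $X_{ij}$ with
$X_{ij}\subset\Span(X,X_i,X_j)$.

As in \cite{ABS}, we choose coordinates in which each given plane $X$ is
the row space of an $(r+1)\times(d+1)$ matrix $x$ whose last $r+1$
columns form $I$. Then $x_{ij}$ is a combination of $x,x_i,x_j$ with
square matrix coefficients on the left, and the last columns show that
these add up to $I$. Thus
\begin{equation}\label{data}
 x_{ij}=x+a^{ij}(x_i-x)+a^{ji}(x_j-x).
\end{equation}
The normalized matrices $x,x_i$ and the coefficients $a^{ij}$ are free
parameters. A property holds for {\em generic} data, or in general
position, if it holds outside the zero set of a nonzero polynomial in the
parameters. A lower bound for the rank of a matrix depending rationally
on the parameters holds generically as soon as it holds at one point. We
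always test it on the following example.

\begin{example}\label{ex:box}
The {\em parallelepiped} $x_S=x+\sum_{i\in S}y^i$, where $y^i=x_i-x$, is
a Q-net with all $a^{ij}=I$. The rows of the $y^i$ are arbitrary vectors
in a space of $d-r$ coordinates. If $d\ge4r+3$, we choose them so that
the $3(r+1)$ rows of any three $y^i$ are linearly independent.
\end{example}

Let $M=(M^{\alpha\beta})_{\alpha,\beta=0}^N$ be a block matrix, with
blocks of size $(r+1)\times(d+1)$ for $\beta=0$ and $(r+1)\times(r+1)$
otherwise. Let $P_S$ be the matrix of the transposed format with the
block $I$ at the places $(k,k)$, $k\in S$, and zeros elsewhere. Put
\begin{equation}\label{MS}
 M_S=M(I-P_SM)^{-1}.
\end{equation}
The block rows of $I-P_SM$ outside $S$ are those of the unit matrix. So
$M_S$ is defined exactly when $I-M[S]$ is invertible, where
$M[S]=(M^{ij})_{i,j\in S}$.

\begin{lemma}\label{l:res}{\bf (Resolvent identity)}
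If $S\subset T$ and $M_S$, $M_T$ are defined, then
\begin{equation}\label{res}
 M_T^{\alpha\beta}=M_S^{\alpha\beta}
 +\sum_{k\in T\setminus S}M_T^{\alpha k}M_S^{k\beta}.
\end{equation}
\end{lemma}
\begin{proof}
Write $M_T(I-P_TM)=M$ as $M_T(I-P_SM)=M+M_T(P_T-P_S)M$, and multiply by
$(I-P_SM)^{-1}$ on the right.
\end{proof}

To initial data \eqref{data} we assign the matrix
\begin{equation}\label{M}
 M=\begin{pmatrix}
 x      & I      & I      & \dots  & I\\
 x_1-x  & 0      & b^{12} & \dots  & b^{1N}\\
 x_2-x  & b^{21} & 0      & \dots  & b^{2N}\\
 \vdots & \vdots & \vdots & \ddots & \vdots\\
 x_N-x  & b^{N1} & b^{N2} & \dots  & 0
 \end{pmatrix},\qquad b^{ij}=(a^{ij})^{-1}(a^{ji}-I).
\end{equation}
For a parallelepiped all $b^{ij}$ vanish. Hence all $M_S$ are defined for
generic data.

\begin{lemma}\label{l:cube}{\bf (Explicit cube)}
If all $M_S$ are defined, then the row spaces $X_S$ of the corner blocks
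$x_S=M_S^{00}$ form a Q-net on $\{0,1\}^N$ with the given initial data.
\end{lemma}
\begin{proof}
Identity \eqref{res} for the pair $\emptyset\subset S$ gives
\begin{equation}\label{t}
 M_S^{00}=x+\sum_{k\in S}M_S^{0k}(x_k-x),\qquad
 M_S^{0j}=I+\sum_{k\in S\setminus\{j\}}M_S^{0k}b^{kj}\quad(j\in S).
\end{equation}
By the first equation the last columns of $M_S^{00}$ form $I$, so $X_S$
is an $r$-plane. The second is a linear system for the $M_S^{0j}$ with
the invertible matrix $I-M[S]$. For $S=\{i\}$ its solution is $I$. For
$S=\{i,j\}$ its solution is $(a^{ij},a^{ji})$, because
$a^{ji}=I+a^{ij}b^{ij}$ and $a^{ij}=I+a^{ji}b^{ji}$. So the initial data
are reproduced.

By the block $(0,0)$ of \eqref{res}, the rows of $x_S$, $x_{Si}$,
$x_{Sj}$, $x_{Sij}$ are combinations of the $3(r+1)$ rows of $M_S^{00}$,
$M_S^{i0}$, $M_S^{j0}$. This is the Q-net condition.
\end{proof}

For $a^{ij}=I$, formula \eqref{t} returns the parallelepiped. It remains
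to see that the cube of Lemma \ref{l:cube} is the only one.

\begin{theorem}\label{th:3D}{\bf (The 3D system)}
Let $N=3$ and $d\ge4r+3$. For generic initial data there is exactly one
$r$-plane $X_{123}$ such that
\[
 \dim\Span(X_i,X_{ij},X_{ik},X_{123})=3r+2,\qquad \{i,j,k\}=\{1,2,3\}.
\]
\end{theorem}
\begin{proof}
Put $\Pi_i=\Span(X_i,X_{ij},X_{ik})$. For the parallelepiped of Example
\ref{ex:box}, the plane $\Pi_i$ consists of the vectors
$\xi x+\eta^1y^1+\eta^2y^2+\eta^3y^3$ with $\eta^i=\xi$, where
$\xi,\eta^j\in\bbR^{r+1}$ are rows. Therefore
\begin{equation}\label{nondeg}
 \dim\Pi_i=3r+2,\qquad \dim(\Pi_1\cap\Pi_2\cap\Pi_3)\le r.
\end{equation}
These conditions amount to lower bounds for ranks, so they hold
generically. Under \eqref{nondeg}, an $r$-plane has the required property
if and only if it completes the data to a Q-net, and it must then equal
$\Pi_1\cap\Pi_2\cap\Pi_3$. Lemma \ref{l:cube} provides such a plane.
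\end{proof}

\begin{theorem}\label{th:ND}{\bf (Consistency in all dimensions)}
Let $N\ge4$ and $d\ge4r+3$. For generic initial data the rule of Theorem
\ref{th:3D} can be applied successively on all 3-faces of $\{0,1\}^N$,
and all ways of reaching a vertex $S$ give the same $r$-plane, namely the
row space of $M_S^{00}$.
\end{theorem}
\begin{proof}
The cube of Lemma \ref{l:cube} depends rationally on the data. It
satisfies \eqref{nondeg} on every 3-face for the parallelepiped, hence
generically. As it is a Q-net, the rule applied to the first seven
vertices of any of its 3-faces returns the eighth one. So, starting from
the initial data, the rule produces the planes of this cube and no
others.
\end{proof}

\begin{remark}
General position matters only for the rule to be single-valued. Indeed,
approximate arbitrary parameters in \eqref{data} by generic ones. Since
$\bbG^d_r$ is compact and the Q-net condition is closed, a subsequence of
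the cubes of Lemma \ref{l:cube} converges to a Q-net. Thus {\em all}
initial data extend to the cube, for every $d>3r+2$. Any chain of steps,
each of which has a unique eighth plane, must follow this extension. Two
such chains therefore never disagree.
\end{remark}

\section{Analytical description: the remaining blocks}\label{s:Darboux}

Let $d\ge4r+3$, and consider a Q-net on $\bbZ^N$, $N\ge3$, in general
position, that is, with generic initial data on every elementary 3-cube.
Equation \eqref{data} then defines unique invertible matrices $a^{ij}$ on
all elementary squares. Subscripts now also denote lattice shifts.
Following \cite{ABS}, we call invertible matrices $h^i$, given on the
edges of direction $i$, {\em Lam\'e coefficients} if they satisfy the
first of the equations
\begin{equation}\label{hb}
 h^i_j=a^{ij}h^i,\qquad b^{ij}=(h^i_j)^{-1}(h^j_i-h^j).
\end{equation}
The second one defines the {\em rotation coefficients}. At a vertex where
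all $h^i=I$, these are the $b^{ij}$ of \eqref{M}.

\begin{lemma}\label{l:hb}{\bf (Coefficients of the explicit cube)}
For generic data, the cube of Lemma \ref{l:cube} has the following Lam\'e
and rotation coefficients, normalized by $h^j=I$ at the origin:
\begin{equation}\label{hbM}
 h^j_S=M^{0j}_{Sj},\qquad b^{ij}_S=M^{ij}_{Sj}\qquad(i,j\notin S).
\end{equation}
\end{lemma}
\begin{proof}
Define $h^j_S$ by \eqref{hbM}. By \eqref{t}, these matrices equal $I$ at
the origin, and they equal $I$ everywhere for a parallelepiped, so they
are generically invertible. The block $(0,0)$ of \eqref{res} reads
\[
 x_{Si}-x_S=h^i_SM_S^{i0},\qquad
 x_{Sij}-x_S=h^i_{Sj}M_S^{i0}+h^j_{Si}M_S^{j0},
\]
whence $a^{ij}_S=h^i_{Sj}(h^i_S)^{-1}$. The block $(0,j)$ for the pair
$Sj\subset Sij$ reads $h^j_{Si}-h^j_S=h^i_{Sj}M^{ij}_{Sj}$.
\end{proof}

By Theorem \ref{th:3D}, every 3-cube of our net is the cube of Lemma
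\ref{l:cube} for its own initial data. It follows that Lam\'e
coefficients exist on all of $\bbZ^N$. To get them, prescribe $h^i$ along
the $i$-th axis and transport it by \eqref{hb} within each sublattice
$n_i={\rm const}$. By Lemma \ref{l:hb} the transport around an elementary
square of this sublattice is trivial, and such squares generate all
closed paths.

\begin{theorem}\label{th:Darboux}{\bf (Noncommutative discrete Darboux
system)} The rotation coefficients of a Grassmannian Q-net in general
position satisfy
\begin{equation}\label{Darboux}
 b^{ij}_k=(b^{ij}+b^{ik}b^{kj})(I-b^{jk}b^{kj})^{-1}
\end{equation}
for distinct $i,j,k$. The rational map \eqref{Darboux} is consistent on
cubes of every dimension.
\end{theorem}
\begin{proof}
First take any generic matrices $b^{ij}$ as the entries of \eqref{M}, and
define $b^{ij}_S=M^{ij}_{Sj}$. Since $M^{jj}=0$, identity \eqref{res}
gives $b^{ij}_\emptyset=b^{ij}$. Its blocks $(i,j)$ for $Sj\subset Sjk$
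and $(i,k)$ for $Sk\subset Sjk$ read
\[
 b^{ij}_{Sk}=b^{ij}_S+b^{ik}_{Sj}b^{kj}_S,\qquad
 b^{ik}_{Sj}=b^{ik}_S+b^{ij}_{Sk}b^{jk}_S .
\]
Substituting the second equation into the first, we get
\[
 b^{ij}_{Sk}(I-b^{jk}_Sb^{kj}_S)=b^{ij}_S+b^{ik}_Sb^{kj}_S .
\]
The bracket equals $I$ when all $b^{ij}=0$, so it is generically
invertible. Thus generic initial values extend to a solution of
\eqref{Darboux} on all 3-faces of the $N$-cube, which is consistency.

Now take a 3-cube of a Q-net. Replacing $h^i$ by $h^ig^i$, with constant
invertible $g^i$, turns $b^{ij}$ into $(g^i)^{-1}b^{ij}g^j$ and does not
affect the validity of \eqref{Darboux}. So we may assume that $h^i=I$ at
the first vertex of the cube. By Lemma \ref{l:hb}, its rotation
coefficients are then the matrices $b^{ij}_S$ just considered.
\end{proof}

\section{Darboux nets}

The blocks $M^{i0}_S$ describe the second class of nets studied in
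\cite{ABS}. A Grassmannian Darboux net assigns $r$-planes $X^i$ to the
edges of direction $i$ so that the four planes of each elementary square
lie in a $(2r+1)$-plane. Let $y^i$ be a matrix whose rows are a basis of
$X^i$. A generic $r$-plane $X^i_j\subset\Span(X^i,X^j)$ is the row space
of $y^i+b^{ij}y^j$ for a unique $b^{ij}$. Use these $b^{ij}$ in
\eqref{M}, with $y^i$ in place of $x_i-x$ and with any $x$, and put
$y^i_S=M^{i0}_S$. These matrices have rank $r+1$ when all $b^{ij}=0$,
hence generically. The block $(i,0)$ of \eqref{res} reads
\[
 y^i_{Sj}=y^i_S+b^{ij}_Sy^j_S .
\]
So the row spaces of the $y^i_S$ extend the data $X^i$, $X^i_j$ to a
Darboux net on the $N$-cube, and its coefficients $b^{ij}_S=M^{ij}_{Sj}$
solve the same system \eqref{Darboux}.

\end{document}
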